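# Finite group actions on elliptic and hyperbolic 3-manifolds: a short proof by cutting along a maximal family of necks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dinkelbach and Leeb that smooth finite group actions on closed elliptic and hyperbolic 3-manifolds are conjugate to isometric actions. The main issue is to understand the action on the regions discarded by Ricci flow with surgery. We cut these regions along a maximal invariant family of necks. Each piece then lies in a single canonical neighbourhood, and after capping it flows to a round sphere by Hamilton's theorem. No analysis of actions on tubes, caps or singularity models is needed.

## 1. Introduction

**Theorem.** *Let a finite group $G$ act smoothly on a closed connected 3-manifold $M$. Suppose that $M$ carries a metric of constant curvature $+1$ (case E) or $-1$ (case H). Then the action is smoothly conjugate to an isometric action.*

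The action need not be free or preserve orientation, and $M$ need not be orientable. These are Theorems E and H, the main results of Dinkelbach–Leeb [DL]. We do not discuss their supplements on cusped manifolds and $S^2\times\mathbb R$-manifolds.

**Previous proofs.** For free actions the theorem is due to Perelman [P1, P2]. For orientation-preserving non-free actions it follows from Thurston's orbifold theorem, proved by Boileau–Leeb–Porti [BLP]. Kleiner–Lott [KL2] gave a Ricci flow proof for orientable orbifolds. The general case was proved in [DL] by equivariant Ricci flow with surgery. To control the action on the discarded regions, that proof uses:

1. an equivariant isotopy classification of diffeomorphisms of $S^2$ [DL, §2.2];
2. a case-by-case proof that invariant balls in a linear $S^3$ are standard [DL, §2.4];
3. an invariant foliation of the necklike region and a tube–cap decomposition [DL, §3];
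4. equivariant approximation of caps by $\kappa$-solutions and standard solutions, and an equivariant soul theorem [DL, §4].

Dinkelbach's thesis [D] has a variant that avoids item 2. Chow–Li [CL] control these regions equivariantly in singular Ricci flows. They rely on two further deep results: the Bamler–Kleiner uniqueness theorem [BK] and the classification of $\kappa$-solutions.

**What is new.** Items 1–4 are all replaced by Lemmas 4 and 5 and Proposition 6 below. The point is that the property "the Ricci flow of this metric becomes round" does not mention the group. It can be verified by a compactness argument that ignores the action, and it then linearizes all isometries at once. The only information we need about the inside of a cap is a bound on its curvature and diameter, together with Hamilton–Ivey pinching.

Like [DL], we rely on the non-equivariant theory of Hamilton and Perelman. What we use is stated in §4. We use no result of [DL], and no result on orbifolds or singular Ricci flows.

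**Credits.** The overall strategy and the last step of case H follow [DL]. Lemmas 1–3 and Proposition 7 have counterparts there, and are proved here in full. The averaging in Lemma 2 is due to Grove–Karcher [GK]. Maximal families of necks are used to perform surgery in [BBM]. Marques [Ma] used auxiliary surgeries and Hamilton's theorem to deform metrics of positive scalar curvature. His argument classifies caps into three types and follows chains of necks; ours needs neither step.

## 2. Cutting along spheres

A *$G$-manifold* is a 3-manifold, possibly disconnected, with a smooth action of the finite group $G$. In a *Riemannian $G$-manifold* the action is isometric. A closed $G$-manifold is *linear* if it has an invariant metric in which every component is a unit 3-sphere. It suffices to check this for each component and its stabilizer.

Put $Z_a=S^2\times(-a,a)$, where $a>1$. A *collar* is an embedding $\varphi:Z_a\to M$. Its *cross-sections* are the spheres $\varphi(S^2\times\{s\})$, and the one with $s=0$ is its *central sphere*. It is a *$G$-collar* if every $\gamma\in G$ either moves $\operatorname{im}\varphi$ off itself or satisfies
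$$\gamma\varphi(\theta,s)=\varphi(A_\gamma\theta,s)\quad\text{on } Z_a,\qquad\text{for some } A_\gamma\in O(3).$$
We identify collars that differ by an element of $O(3)$. A *system* is a finite $G$-invariant family of disjoint $G$-collars. For example, the translates of one $G$-collar form a system.

To *cut* $M$ along a system $\mathcal N$, delete the central spheres and add one point at each new end. Each half of a collar becomes a ball, with smooth chart $\varphi(\theta,s)\mapsto |s|\theta\in\mathbb R^3$. The result is a $G$-manifold $M_{\mathcal N}$.

**Lemma 1.** *Let $\mathcal N$ be a system in a closed $G$-manifold $M$, such that each central sphere separates its component.*

*(a) Suppose $M$ is connected, $X$ is a $G$-invariant component of $M_{\mathcal N}$, and $M_{\mathcal N}\setminus X$ is linear. Then $M$ is equivariantly diffeomorphic to $X$.*

*(b) If $M_{\mathcal N}$ is linear, so is $M$.*

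*Proof.* We may assume $M$ is connected. The components of $M_{\mathcal N}$ are the vertices of a finite tree whose edges are the collars. No element of $G$ inverts an edge, so $G$ fixes a vertex. Hence (b) follows from (a).

We prove (a) by induction on the number of collars. Let $Y\ne X$ be a leaf, and let $\varphi$ be the adjacent collar, with $Y$ on the side $s>0$. Their common stabilizer $H$ acts on $\mathbb R^3$ by $\gamma\mapsto A_\gamma$. The formula $j(s\theta)=\varphi(\theta,s)$ defines an $H$-equivariant embedding $j$ of the closed unit ball into $Y$.

We claim that $j$ extends to an equivariant diffeomorphism $J:\mathbb R^3\cup\{\infty\}\to Y$. Since $Y$ is linear, stereographic projection identifies it equivariantly with $T_{j(0)}Y\cup\{\infty\}$. Identify this tangent space with $\mathbb R^3$ by the orthogonal factor in the polar decomposition of $dj_0$. This is equivariant and makes $dj_0$ positive definite. Now isotope $j$ to the inclusion through equivariant embeddings, in three steps:

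- Precompose with dilations until the image misses $\infty$.
- Pass to the derivative at $0$ through the maps $v\mapsto j(tv)/t$.
- Interpolate linearly to the identity.

Extend the velocity field of this isotopy to $Y$, average it over $H$, and integrate. This gives $J$.

Define $\tilde\varphi:S^2\times(-a,\infty)\to M$ to be $\varphi(\theta,s)$ for $s\le1$ and $J(s\theta)$ for $s>0$. Choose a diffeomorphism $u:(-a,\infty)\to(-a,0)$ with $u(s)=s$ near $-a$ and $u(s)=-1/s$ for large $s$. The map
$$\tilde\varphi(\theta,s)\longmapsto\varphi(\theta,u(s))$$
extends smoothly over $J(\infty)$, since it is the identity in the coordinate $\theta/s$. It is an $H$-equivariant diffeomorphism from the union of the collar and its positive side onto the ball formed from the negative half of the collar. It is the identity near $s=-a$.

Do the same on all translates. This identifies $M$ equivariantly with the manifold obtained by cutting along the translates of $\varphi$ and deleting the translates of $Y$. The induction hypothesis applies to that manifold. ∎

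## 3. Invariant necks

We write $R$ for scalar curvature, and give $S^2\times\mathbb R$ the round product metric with $R=1$. A *$\delta$-neck of scale $\lambda$* in $(M,g)$ is a collar $\varphi:Z_{1/\delta}\to M$ such that $\lambda^{-2}\varphi^*g$ is $\delta$-close to this metric in $C^{\lfloor1/\delta\rfloor}$. It is *centred* at each point of its central sphere. Each half of a $\delta$-neck is a $2\delta$-neck. In a Ricci flow, a neck is *strong* if the same closeness to the shrinking cylinder holds over the preceding time interval of length $\lambda^2$.

**Lemma 2.** *Let $N$ be a complete connected Riemannian 3-manifold, exhausted by open sets $U_i\ni p$. Let $\varphi_i:U_i\to M_i$ be embeddings into Riemannian $G$-manifolds, such that the pulled-back metrics converge in $C^\infty_{\rm loc}$ to that of $N$. After passing to a subsequence, there are a subgroup $H\le G$, an isometric action of $H$ on $N$, and maps $\psi_i$ such that:*

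- *$d(\varphi_i(p),\gamma\varphi_i(p))\to\infty$ for $\gamma\notin H$;*
- *on any compact $H$-invariant subset of $N$, $\psi_i$ is an $H$-equivariant embedding into $M_i$ for large $i$;*
- *$\varphi_i^{-1}\psi_i\to\mathrm{id}$ in $C^\infty_{\rm loc}$.*

*Proof.* Arrange that for each $\gamma$ the distances $d(\varphi_i(p),\gamma\varphi_i(p))$ are bounded or tend to infinity. The elements of the first kind form a subgroup $H$. For $\gamma\in H$, the map $\gamma_i=\varphi_i^{-1}\gamma\varphi_i$ is eventually defined on any compact set, and it preserves the pulled-back metric. By Arzelà–Ascoli the $\gamma_i$ subconverge smoothly to maps $\gamma_\infty$, which form an isometric action of $H$.

Let $c_i(y)$ be the Riemannian centre of mass of the points $\gamma_\infty^{-1}\gamma_i(y)$, $\gamma\in H$. The centre of mass of nearby points depends smoothly on them and commutes with isometries. Hence $c_i\to\mathrm{id}$ in $C^\infty_{\rm loc}$. For $\beta\in H$ we have
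$$\gamma_\infty^{-1}\gamma_i\beta_i=\beta_\infty(\gamma\beta)_\infty^{-1}(\gamma\beta)_i,$$
so $c_i\beta_i=\beta_\infty c_i$. Put $\psi_i=\varphi_ic_i^{-1}$. ∎

**Lemma 3.** *For every small $\delta>0$ there is $\delta'=\delta'(\delta,G)\in(0,\delta)$ with the following property. Let $\varphi$ be a $\delta'$-neck centred at $x$ in a Riemannian $G$-manifold. Then $\varphi$ contains a $\delta$-neck $\psi$ of the same scale, centred at $x$, such that:*

*(a) each cross-section of $\psi$ separates the ends of $\varphi$, and $\psi$ is strong if $\varphi$ is;*

*(b) $\psi$ is a $G$-collar, unless some element of $G$ preserves a cross-section of $\psi$ and swaps its sides;*

*(c) in either case, one half of $\psi$ is a $G$-collar.*

*Proof.* Suppose $(\varphi_i,x_i)$ are counterexamples with $\delta_i'\to0$. Rescale and apply Lemma 2 with $N=S^2\times\mathbb R$. Shift the coordinate $s$ by an amount tending to zero so that $\psi_i$ is centred at $x_i$, and restrict $\psi_i$ to $Z_{1/\delta}$. For large $i$ this is a $\delta$-neck satisfying (a), because $\varphi_i^{-1}\psi_i\to\mathrm{id}$. Elements outside $H$ move it off itself.

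A finite group of isometries of $\mathbb R$ has order at most two. So in this chart each element of $H$ acts either as $(\theta,s)\mapsto(A\theta,s)$ or as a *flip* $(\theta,s)\mapsto(A\theta,2b-s)$, with the same $b$ for all flips.

If there are no flips, or if $|b|\ge1/\delta$, the neck is a $G$-collar. Otherwise a flip preserves the cross-section $s=b$ and swaps its sides. Flips move an open half not containing this cross-section off itself, so that half is a $G$-collar. Thus (b) and (c) hold too, a contradiction. ∎

Fix an absolute constant $\eta>0$, small enough for (R2) below and for the following two properties of an $\eta$-neck of scale $\lambda$.

- Its diameter is at most $3\lambda/\eta$, and $\frac12\le\lambda^2R\le2$ on it.
- The least eigenvalue of its Ricci tensor is simple. The eigenline is almost parallel to $\partial_s$ and almost orthogonal to the cross-sections.

In a given closed Riemannian $G$-manifold, the scales of $\eta$-necks are bounded below, and hence so are their volumes. Therefore every system of $\eta$-necks extends to one that is maximal under inclusion. Translates of a neck are always assigned the same scale.

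**Lemma 4.** *There is $\varepsilon_0=\varepsilon_0(G)>0$ with the following property. If $\mathcal N$ is a maximal system of $\eta$-necks in a closed Riemannian $G$-manifold, then every $\varepsilon_0$-neck contains a central sphere of $\mathcal N$ that separates its ends.*

*Proof.* Take $\varepsilon_0=\min\{\delta'(\eta/2,G),\eta/10\}$. Let $\varphi$ be an $\varepsilon_0$-neck of scale $\lambda$ centred at $x$. Lemma 3(c) gives an $\eta$-neck of scale $\lambda$ that is a $G$-collar and lies within distance $3\lambda/\eta$ of $x$. This neck meets some $\chi\in\mathcal N$, since otherwise its translates could be added to $\mathcal N$.

Comparing $R$ at a common point shows that $\chi$ has scale at most $2\lambda$. So $\chi$ lies within distance $9\lambda/\eta$ of $x$, and hence inside $\varphi$.

The Ricci eigenline is almost parallel to $\partial_s$ in both necks. Thus the central sphere of $\chi$ is transverse to the curves $s\mapsto\varphi(\theta,s)$. Its projection to $S^2$ along these curves is a covering, hence a diffeomorphism. So the sphere is a graph over $S^2$, and it separates the ends of $\varphi$. ∎

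## 4. Results quoted from Ricci flow

**(R1) Smooth flows** [H1, H2]. The Ricci flow on a closed manifold is unique, so it preserves isometries. On a closed connected 3-manifold with $\mathrm{Ric}>0$, the normalized flow converges to a metric of constant positive curvature.

If a Ricci flow on a closed simply connected 3-manifold has $\sec\ge0$ on an open time interval, then $\mathrm{Ric}>0$ there. Indeed, by the strong maximum principle the only alternative is that the manifold splits off a line. We also use Hamilton's compactness theorem [H3].

**(R2) Pinching and capping** ([P1, §4.4]; [KL1, §72]; [MT, Chs. 4 and 13]; [BBM, §3]). Call a metric *pinched* if $R\ge-6$ and $\sec\ge-\Phi(R)$, where $\Phi$ is the Hamilton–Ivey function. This function is universal and nondecreasing, and $\Phi(s)/s\to0$ as $s\to\infty$. Ricci flow on closed 3-manifolds preserves pinching.

Cut a pinched metric $g$ along an $\eta$-neck of scale $\lambda\le\eta$. The standard surgery puts a pinched metric $\hat g$ on each of the two resulting balls. For an absolute constant $C_0\ge1$,
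$$\hat g=g\ \text{ for }|s|\ge\tfrac1{2\eta},\qquad \hat g\le C_0\,g\ \text{ for }s\ne0,\qquad |\mathrm{Rm}_{\hat g}|\le C_0\lambda^{-2}.$$
Here we identify the capped half-neck with our ball by a fixed radial reparametrization.

The metric $\hat g$ is a combination of $\varphi^*g$ and a rotationally symmetric metric, with coefficients depending only on the radial coordinate. So it is invariant under every element of $O(3)$ that preserves $\varphi^*g$. Consequently, capping an invariant metric along a system gives an invariant metric. The same applies to the finer necks used in (R3).

**(R3) Flow with surgery** ([P1, §§3–5]; [KL1, §§67–77]; [MT, Chs. 9–17]). Suppose $R(x)=\lambda^{-2}$. An *$(\varepsilon,C)$-canonical neighbourhood* of $x$ is an open set $U\ni x$ with
$$\operatorname{diam}U\le C\lambda,\qquad C^{-1}\le\lambda^2R\le C\ \text{ and }\ \lambda^2|\mathrm{Rm}|\le C\ \text{ on }U,$$
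which is one of the following:

- an $\varepsilon$-neck centred at $x$;
- a *cap*: an open ball or punctured $\mathbb{RP}^3$ that is the disjoint union of a compact core containing $x$ and an $\varepsilon$-neck forming its end;
- a closed component with $\sec>0$.

For every small $\varepsilon>0$ there are a constant $C$ and a positive nonincreasing step function $r(t)$ with the following property. Let $\delta(t)$ be any sufficiently small positive nonincreasing step function. Start with any closed orientable Riemannian 3-manifold $M_0$, scaled up sufficiently. Then the following process is defined for all time, and its singular times do not accumulate.

1. Run the Ricci flow on $M_k$ until its singular time $T$. Put $\delta=\delta(T)$, $r=r(T)$ and $\rho=\delta r$. The metrics converge smoothly on the open set $\Omega$ where curvature stays bounded. Let $\Omega_\rho=\{R\le\rho^{-2}\}\subset\Omega$.
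2. The components of $\Omega$ that meet $\Omega_\rho$ have finitely many ends, which lie in disjoint horns. Say that a neck *cuts off* such an end if each cross-section bounds a neighbourhood of that end which misses $\Omega_\rho$ and contains no other end. Given $\delta'\le\delta$, if $h$ is small enough in terms of $\delta'$, $\delta$ and $r$, then every end is cut off by a strong $\delta'$-neck of scale $h$, centred at a point where $R=h^{-2}$.
3. Fix such an $h$, depending only on $\delta$ and $r$. For each end choose *any* strong $\delta$-neck of scale $h$ that cuts it off and is centred at a point where $R=h^{-2}$. These necks lie in the horns and are disjoint. Cut $M_k$ along them. Let $M_{k+1}$ be the union of the resulting components that meet $\Omega_\rho$, with the capped limit metric, and continue.

All time slices are pinched. Every point with $R\ge r(t)^{-2}$ has an $(\varepsilon,C)$-canonical neighbourhood and satisfies $|\partial_tR|\le CR^2$.

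These estimates hold however the choices in step 3 are made. See [B2, Definition 2.11 and Proposition 2.15] for a formulation that makes this explicit.

**(R4) Long-time behaviour.** Consider any flow as in (R3), with $\delta(t)$ sufficiently small.

(a) If $M_0$ is simply connected, then $M_k=\emptyset$ for some $k$ ([P2]; [MT, Ch. 18]).

(b) If $M_0$ is connected and admits a hyperbolic metric, then every time slice has a component $X_t$ diffeomorphic to $M_0$. There are a closed hyperbolic manifold $N$, times $t_i\to\infty$, and diffeomorphisms $\varphi_i:N\to X_{t_i}$ such that $(4t_i)^{-1}\varphi_i^*g(t_i)$ converges smoothly to the metric of $N$.

Statement (b) is Perelman's thick–thin decomposition ([P1, §7]; [KL1, §§89–92]) for a manifold that is irreducible, atoroidal and not a graph manifold. A stronger form is [B1, Theorem 1.4(a)].

## 5. The discarded region is linear

The first lemma is a standard kind of compactness argument, and involves no group action.

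**Lemma 5.** *For every $\Lambda$ there is $\lambda_0>0$ with the following property. Let $(X,g)$ be a closed simply connected pinched 3-manifold such that, for some $\lambda\le\lambda_0$,*
$$|\mathrm{Rm}|\le\Lambda\lambda^{-2},\qquad \operatorname{diam}X\le\Lambda\lambda,\qquad \operatorname{vol}X\ge\Lambda^{-1}\lambda^3 .$$
*Then the Ricci flow of $g$ attains $\mathrm{Ric}>0$. Hence $X$ has a metric of curvature $1$ that is invariant under all isometries of $g$.*

*Proof.* Take counterexamples $X_i$ with $\lambda_i\to0$, and rescale their metrics by $\lambda_i^{-2}$. The Ricci flows exist on a common interval $[0,\tau]$ with $|\mathrm{Rm}|\le2\Lambda$. Diameter and volume stay controlled, so Cheeger's lemma bounds the injectivity radius from below.

By Hamilton's compactness theorem, a subsequence converges smoothly on $(0,\tau)$ to a flow on a closed manifold diffeomorphic to $X_i$ for large $i$. Since $\lambda_i\to0$ and $\Phi(s)/s\to0$, pinching gives $\sec\ge0$ in the limit. By (R1) the limit has $\mathrm{Ric}>0$. So does $X_i$ at time $\tau/2$ for large $i$, a contradiction. The last assertion follows from (R1). ∎

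**Proposition 6.** *Let $\varepsilon\le\varepsilon_0(G)/2$. For every $C$ there is $Q$ with the following property. Let $M$ be a closed pinched Riemannian $G$-manifold with simply connected components. Let $\mathcal N_0$ be a system of $\eta$-necks, and let $D$ be an invariant union of components of $M_{\mathcal N_0}$. Suppose every point of $D\cap M$ has $R\ge Q$ and an $(\varepsilon,C)$-canonical neighbourhood in $M$. Then $D$ is linear.*

*Proof.* Extend $\mathcal N_0$ to a maximal system $\mathcal N$ of $\eta$-necks in $M$. All central spheres separate, and by van Kampen's theorem all components produced by cutting are simply connected. Cutting $D$ along the new necks that it contains gives a union of components of $M_{\mathcal N}$. By Lemma 1(b), it suffices to show that each such component $X$ is linear for its stabilizer.

Let $P=X\cap M$. This is a component of the complement of the central spheres of $\mathcal N$. Choose $x\in P$, put $\lambda=R(x)^{-1/2}\le Q^{-1/2}$, and let $U$ be a canonical neighbourhood of $x$.

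*Step 1: $P\subset U$.* Suppose $U$ is an $\varepsilon$-neck. By Lemma 4, each half of $U$ contains a central sphere of $\mathcal N$ that separates its ends. These two spheres enclose $x$, and hence $P$.

Suppose $U$ is a cap. Lemma 4 gives such a sphere in the neck forming its end. This sphere bounds a region in $U$ that contains the core, and hence $P$.

If $U$ is a component of $M$, the claim is clear.

*Step 2: $X$ has bounded geometry at scale $\lambda$.* If no neck of $\mathcal N$ is adjacent to $P$, then $P$ is a closed manifold. In that case $X=U$ has $\sec>0$, and (R1) finishes the proof.

Otherwise, every adjacent neck has one half in $P\subset U$. Its scale is therefore within a factor $\sqrt{2C}$ of $\lambda$, and is at most $\eta$ if $Q$ is large. Give $X$ the capped metric $\hat g$ of (R2). It is pinched and invariant under the stabilizer of $X$. The three bounds of Lemma 5 hold with $\Lambda$ depending only on $C$:

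- *Curvature.* Combine the bound on $U$ with the bound in (R2).
- *Volume.* $X$ contains an unchanged quarter of a neck of scale at least $\lambda/\sqrt{2C}$.
- *Diameter.* Map the component of $M$ containing $P$ onto $X$ as follows. Use the identity on $P$, and collapse each boundary sphere, with everything beyond it, to the corresponding added point. This map is $\sqrt{C_0}$-Lipschitz and sends $\overline P\subset\overline U$ onto $X$. So $\operatorname{diam}X\le\sqrt{C_0}\,C\lambda$.

If also $Q\ge\lambda_0(\Lambda)^{-2}$, Lemma 5 shows that $X$ is linear. ∎

## 6. Proof of the theorem

**Proposition 7.** *If the initial metric is $G$-invariant, the necks in (R3) can be chosen to form a system at every singular time. Then every time slice is a Riemannian $G$-manifold, and $M_{k+1}$ is an invariant union of components of $M_k$ cut along that system.*

*Proof.* Suppose the flow on $M_k$ is invariant. Then $G$ acts isometrically on $\Omega$, preserves $\Omega_\rho$, and permutes the ends to be cut off. Take $\delta'=\delta'(\delta,G)$ from Lemma 3, and choose $h$ accordingly.

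Choose an end $e$ in each orbit. By step 2 of (R3) and Lemma 3(a), it is cut off by a strong $\delta$-neck $\psi$ that is admissible in step 3. Each cross-section of $\psi$ has points of $\Omega_\rho$ on exactly one side, so no element of $G$ swaps its sides. By Lemma 3(b), $\psi$ is a $G$-collar.

Let $W$ be the neighbourhood of $e$ bounded by the central sphere $S$ of $\psi$. An element that preserves $\psi$ preserves $W$, and so fixes $e$.

Conversely, suppose $\gamma$ fixes $e$ but moves $\psi$ off itself. Then $W$ and $\gamma W$ intersect, and they have disjoint connected boundaries. Their union is not the whole component of $\Omega$, because it misses $\Omega_\rho$. So one contains the other. Since $\gamma$ has finite order, they are equal, contradicting $S\cap\gamma S=\emptyset$.

Thus the translates of the chosen necks give exactly one neck for each end, and they form a system. The capped metric is invariant by (R2), and stays invariant by (R1). ∎

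**Reductions.** It suffices to find a $G$-invariant metric on $M$ of the same constant curvature as the given one. The two metrics are then isometric, by de Rham's theorem [dR] in case E and by Mostow rigidity [Mo] in case H. An isometry between them is the required conjugacy.

In case E, pass to the universal cover. In case H, pass to the orientation cover if $M$ is not orientable. The lifts of the diffeomorphisms given by $G$ form a finite group that contains the deck group. A metric invariant under this group descends to a $G$-invariant metric on $M$. So we may assume that $M$ is $S^3$ or an orientable hyperbolic manifold.

Choose the constants in the following order:

- $\varepsilon\le\varepsilon_0(G)/2$, small enough for (R3);
- $C$ and $r(t)$ from (R3);
- $Q$ from Proposition 6;
- $\delta(t)\le\eta/2$, small enough for (R3) and (R4), and such that $\frac12(\delta r)^{-2}\ge\max\{Q,r^{-2}\}$ at all times.

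Average any metric on $M$ over $G$, scale it up, and run the flow of Proposition 7.

**Case E.** Here every component of every $M_k$ is simply connected. By (R4a) some $M_k$ is empty, hence linear. So it suffices to show that $M_k$ is linear whenever $M_{k+1}$ is.

Let $T$ be the singular time of $M_k$, and let $\mathcal N_0$ be the system of surgery necks, restricted to $Z_{1/\eta}$. Then
$$(M_k)_{\mathcal N_0}=M_{k+1}\sqcup D,\qquad D\cap\Omega_\rho=\emptyset .$$
Take $t<T$ close to $T$. By smooth convergence on $\Omega$, the collars of $\mathcal N_0$ are $\eta$-necks for $g(t)$.

The estimate $|\partial_tR|\le CR^2$ shows that, once $T-t<\rho^2/C$, every point with $R(\cdot,t)<\frac12\rho^{-2}$ belongs to $\Omega_\rho$. Hence at time $t$ every point of $D\cap M_k$ has $R\ge\frac12\rho^{-2}\ge Q$ and an $(\varepsilon,C)$-canonical neighbourhood.

By Proposition 6, $D$ is linear. By Lemma 1(b), so is $M_k$. This proves case E. In particular, every $G$-manifold that is a finite disjoint union of 3-spheres is linear.

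**Case H.** The manifold $M$ is irreducible. Cutting it along disjoint spheres therefore gives one copy of $M$ and some 3-spheres, while cutting a 3-sphere gives only 3-spheres. So the component $X_t$ in (R4b) is unique, and hence $G$-invariant.

At each singular time, the spheres cut off from this component form a linear $G$-manifold, by case E. By Lemma 1(a) and induction, $X_t$ is equivariantly diffeomorphic to $M$ for all $t$.

Apply Lemma 2 to the diffeomorphisms $\varphi_i:N\to (X_{t_i},(4t_i)^{-1}g(t_i))$ of (R4b). The diameters are bounded, so $H=G$. We obtain an isometric action of $G$ on the hyperbolic manifold $N$ and, for large $i$, an equivariant diffeomorphism $\psi_i:N\to X_{t_i}$. Thus $M$ has a $G$-invariant hyperbolic metric. ∎
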